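\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reff}{\mathrm R_{\mathrm{eff}}}

\begin{document}
\title{Random walk on stable causal maps and carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joining consecutive vertices in each generation of a plane tree produces a causal map. Adding the same edges to the looptree of the tree produces a causal carpet. We consider a critical Galton--Watson tree conditioned to survive, whose offspring distribution has tail exponent $\alpha\in(1,2)$. We prove that its causal map is almost surely transient, which answers a question of Curien, Hutchcroft and Nachmias. We also prove that the resistance in its causal carpet grows polynomially, as they predicted.
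\end{abstract}

\section{Introduction}

Causal triangulations were introduced by Ambj\o rn and Loll \cite{AL} as a model of quantum gravity with a distinguished time direction. In two dimensions they are encoded by plane trees. The \emph{causal map} of a plane tree is obtained by joining the vertices of each level in a cycle, and the causal triangulation is obtained by triangulating its faces.

Let $\xi$ be an offspring variable with law $\mu$ and mean one. Let $\cT$ be the corresponding Galton--Watson tree conditioned to survive \cite{Kesten}, with root $\varnothing$, and let $\cC$ be its causal map. When $\xi$ has finite variance, $\cC$ is recurrent. This was proved for the uniform causal triangulation by Durhuus, Jonsson and Wheater \cite{DJW}, and in general by Curien, Hutchcroft and Nachmias \cite{CHN}. The latter also showed that the spectral dimension
\[
d_{\mathrm s}=-2\lim_{m\to\infty}\frac{\log p_{2m}(\varnothing,\varnothing)}{\log m}
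\]
equals $2$. Here $p_m$ is the transition probability of simple random walk.

This paper concerns the \emph{stable} case. We assume throughout that, for some $\alpha\in(1,2)$ and $c_1,c_2>0$,
\begin{equation}\label{tail}
c_1k^{-\alpha}\le \P(\xi\ge k)\le c_2k^{-\alpha}\qquad(k\ge1),
\end{equation}
and we write $\beta=1/(\alpha-1)>1$. This case was introduced in \cite{CHN} under the stronger assumption $\P(\xi\ge k)\sim ck^{-\alpha}$. One motivation is that a related object with $\alpha=3/2$ appears inside the uniform infinite planar triangulation. It was shown there that the resistance growth exponent is at most $\beta-1$, and Open Question~1 of \cite{CHN} asks whether $\cC$ is almost surely transient. To our knowledge this has not been decided for any $\alpha$. The degrees have polynomial tails, so the recurrence theorem of \cite{GGN} does not apply. Budd and Curien \cite{BC} proved transience for certain other planar maps with large degrees, but those have exponential volume growth, whereas $\cC$ grows polynomially.

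Large degrees can be removed by replacing every vertex by a loop through its children, which turns the tree into its \emph{looptree} \cite{CuK}. Bj\"ornberg and Stef\'ansson \cite{BS} proved that the looptree of $\cT$ has spectral dimension $2\alpha/(\alpha+1)$, while the value for $\cT$ itself is $2\alpha/(2\alpha-1)$ \cite{CrK}. Adding the horizontal edges of $\cC$ to the looptree gives the \emph{causal carpet} $\cK$. Equivalently, $\cK$ is the bounded-degree subgraph of $\cC$ in which each vertex keeps only the tree edges to its first and last child. In \cite[Section~1.1]{CHN} it is predicted that $\cK$ has polynomial resistance growth.

\subsection{Main results}

\begin{theorem}\label{thm:transient}
If $\mu$ is critical and satisfies \eqref{tail}, then $\cC$ is almost surely transient. This remains true if in each level we delete the edge from the last vertex to the first.
\end{theorem}

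By Rayleigh monotonicity the causal triangulation is transient too.

\begin{theorem}\label{thm:carpet}
Under the same assumptions there is a constant $\kappa>0$ such that almost surely, for all large $n$, the carpet $\cK$ satisfies
\[
\Reff(\varnothing,\text{level }n)\ge n^{\kappa}
\qquad\text{and}\qquad
\sum_{m\le n}p_m(\varnothing,\varnothing)\ge n^{\kappa}.
\]
In particular, if the spectral dimension of $\cK$ exists, then it is at most $2-2\kappa$.
\end{theorem}

We do not determine the best $\kappa$, nor prove that $d_{\mathrm s}$ exists.

One step of our proof parallels the resistance argument of \cite{BS}. There one looks for separating sets along the spine, and a very long loop is cut at two points within a controlled distance of its entrance, so that its true length plays no role. Horizontal edges destroy such two-point separators. We cut long loops at pieces of forest which are hard to cross, and we give each loop a single central node.

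Both theorems reduce to one bound on crossings of the dual of $\cC$, which we prove in three steps. First, with the central nodes present, the crossing moduli of blocks of height $t$ and width $t^\beta$ are bounded. The vertical bound comes from a recursion like the one for the survival probability, and the horizontal bound adapts the block renormalization of \cite[Section~2.1]{CHN}. Second, in the square tiling of Schramm \cite{S93}, nearly every original node is close to the squares of logarithmically many loops. Third, this forces the original nodes to occupy a polynomially small fraction of the area. Giving one weight to each hole is the idea of transboundary extremal length \cite{S95}, which Bonk \cite{Bonk} applied to deterministic carpets. The third step is a mean porosity argument in the spirit of \cite{KR}.

\subsection{Outline and notation}

Section~\ref{s:forests} defines the graphs we use and proves the basic modulus bounds. The theorems are proved in Section~\ref{s:walk}. The Appendix contains standard estimates.

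Constants $c,C\in(0,\infty)$ may change from line to line. We write $\xi_v$ for the number of children of $v$, and $\hat\xi$ for a variable with $\P(\hat\xi=k)=k\mu(k)$. A \emph{run} is a set of consecutive vertices of one level. Every vertex counts as its own descendant.

\section{Forests and their moduli}\label{s:forests}

A \emph{forest with $t$ rows} is a finite ordered sequence of plane trees, cut off above level $t$. Let $Z_j$ be the size of level $j$, and $\xi_{j,i}$ the number of children of its $i$th vertex. The forest \emph{survives} if $Z_t>0$. We write $F_{n,t}$ for the Galton--Watson forest with $n$ roots and $t$ rows.

To a forest $F$ we associate a plane graph $D(F)$. Its nodes, called \emph{corners}, are the pairs $(j,i)$ with $0\le j\le t$ and $0\le i\le Z_j$. Its edges are
\[
(j,i-1)\sim(j,i)\qquad\text{and}\qquad (j,i)\sim(j+1,\xi_{j,1}+\dots+\xi_{j,i}).
\]
The corners $(j,\cdot)$ form \emph{line $j$}. Lines $0$ and $t$ are the bottom and top sides. The corners $(j,0)$ form the left side, and the corners $(j,Z_j)$ the right side.

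Each vertex $v$ below level $t$ corresponds to a face of $D(F)$, its \emph{brick}, which has one bottom edge, two lateral edges and $\xi_v$ top edges. Two bricks share an edge exactly when the vertices are parent and child, or are consecutive in a level. Thus $D(F)$ is dual to the causal map. The boundary of a brick plays the role of a loop. If $x$ is the $i$th vertex of level $j$, we write $x^-=(j,i-1)$.

Let $G(F)$ be obtained by placing a node, the \emph{hub}, in each brick and joining it to all corners of that brick. If $F$ survives, then $G(F)$ is a triangulation of a quadrilateral.

A \emph{subforest} consists of a run and its descendants over some number of rows. Its graphs are subgraphs of those of $F$, and within its rows its left and right sides are separating sets. Among surviving subforests on disjoint runs and the same rows, each node belongs to at most two.

Let $\Gamma$ be a family of simple paths in $G(F)$. A function $g\ge0$ on the nodes is \emph{admissible} if its sum along each path of $\Gamma$ is at least $1$. The \emph{modulus} of $\Gamma$ is the minimum of $\sum g^2$ over admissible $g$. For paths in $D(F)$ we use the same definition with $g$ a function on the \emph{edges}. Both notions are subadditive in $\Gamma$.

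Let $V(F)$ and $H(F)$ be the moduli of the bottom--top and left--right crossings of $G(F)$. Let $V^\dagger(F)$ and $H^\dagger(F)$ be those of $D(F)$. If $F$ does not survive, put $V=V^\dagger=0$ and $H=H^\dagger=\infty$. With $n$ roots we have $V,V^\dagger\le n+1$.

We record two facts, which hold with or without daggers. By restricting an admissible function to disjoint subforests we get
\begin{equation}\label{super}
\E V(F_{n,t})\le 2n\liminf_{m\to\infty}\frac{\E V(F_{m,t})}{m}.
\end{equation}
By averaging admissible functions we get the \emph{series law}: the paths which cross each of $m$ subforests on disjoint runs and the same rows, all with $H\le h$, have modulus at most $2h/m$.

\subsection{Square tilings}

We use the following theorem. Related ideas are due to Cannon \cite{Cannon}.

\begin{theorem}[Schramm \cite{S93}]\label{thm:tiling}
Consider a finite triangulation of a quadrilateral whose bottom--top crossings have modulus $V$, with weights on the nodes. There is a tiling of $R=[0,V]\times[0,1]$ by closed axis-parallel squares $Q_u$, indexed by the nodes and possibly reduced to points, with the following properties. Adjacent nodes have intersecting squares. If $u$ lies on a side of the quadrilateral, then $Q_u$ meets the corresponding side of $R$.
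\end{theorem}

We write $\rho_u\le1$ for the side length of $Q_u$, so that $\sum\rho_u^2=V$. We also use the \emph{Hex lemma}: in a triangulated quadrilateral, a set of nodes which meets every crossing between two opposite sides contains a crossing between the other two.

Call a vertical or horizontal straight line \emph{generic} if it contains no side of a square. The nodes whose squares meet a generic vertical line meet every left--right crossing, so they contain a bottom--top crossing. Their squares form a stack in which only consecutive ones intersect. Hence these nodes, in order, \emph{are} a bottom--top crossing. The same holds for horizontal lines. In particular, squares which share a segment belong to adjacent nodes, and a square with a segment on $\partial R$ belongs to a boundary node.

\subsection{A bound on the vertical modulus}

\begin{lemma}\label{l:vertical}
For all $n,t\ge1$ we have $\E V(F_{n,t})\le Cnt^{-\beta}$.
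\end{lemma}

\begin{proof}
Put $v_t=\limsup_n \E V(F_{n,t})/n\le1$. We show that for $d\ge1$,
\begin{equation}\label{recursion}
v_{t+1}\le \E[\xi;\,\xi\le d]\,v_t+6\,\P(\xi>d).
\end{equation}
Since $\E[\xi;\xi\le d]\le1-d\,\P(\xi>d)$, the choice $d=12/v_t$ gives $v_{t+1}\le v_t-cv_t^\alpha$. (If $v_t=0$, let $d\to\infty$.) The lemma then follows from Lemma~\ref{l:GW}(i) and \eqref{super}.

Let $\xi_1,\dots,\xi_n$ be the offspring numbers of the roots of $F=F_{n,t+1}$, with partial sums $S_j$. Call a root \emph{big} if it has more than $d$ children, and let $B$ be the number of big roots. Let $\Delta$ be independent, with $\P(\Delta=a)=\P(\xi>a)$ for $a\ge0$. This is the stationary delay of the renewal process with steps $\xi$, so
\begin{equation}\label{renewal}
\sum_{j\ge0}\P(\Delta+S_j=a)\le1\qquad(a\ge0).
\end{equation}
Realize the trees above level $1$ of $F$ as trees number $\Delta+1,\dots,\Delta+S_n$ of an independent i.i.d.\ sequence. Let $F'$ consist of the first $m=\lceil(1+\eps)n\rceil$ trees of that sequence, with $t$ rows. The event $\Delta+S_n\le m$ has probability $1-o(1)$. Assume that it holds and that $F'$ survives, and tile $G(F')$.

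Let $\ell_i$ be the mean side length of the two squares at the ends of the $i$th bottom edge of $G(F')$. These squares touch the bottom of the rectangle, so $\sum_i\ell_i\le V(F')$.

Let $I$ be a subpath of the bottom side, and $\ell(I)$ the sum of $\ell_i$ over its edges. The squares of $I$ lie in a vertical strip of width $\ell(I)+1$. Widen this strip by $1$ on each side. Put $g(u)=\rho_u$ if $Q_u$ meets the wider strip, and $g(u)=0$ otherwise. A path from $I$ to the top covers either vertical distance $1$ or horizontal distance $1$ with such squares. So these paths have modulus at most $\sum g^2\le\ell(I)+5$.

Follow a crossing of $G(F)$ from the top until it first goes below line $1$. Either it steps to the hub of a big root, or it leaves from a corner which is not interior to the top of a big brick. Corners of the second kind form at most $B+1$ subpaths $I$, whose edges are top edges of roots that are not big. Let $J$ be the set of indices of these edges. Then
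\[
V(F)\le\sum_{i\in J}\ell_i+5(B+1)+B.
\]
The set $J$ is independent of $F'$, and \eqref{renewal} gives
\[
\P(i\in J)\le\sum_{a\ge1}\P(a\le\xi\le d)=\E[\xi;\,\xi\le d].
\]
Take expectations, using $V(F)\le n+1$ when $\Delta+S_n>m$. Divide by $n$, let $n\to\infty$ and then $\eps\to0$. This proves \eqref{recursion}.
\end{proof}

\subsection{A bound on the horizontal modulus}

Put $w(t)=\lceil At^\beta\rceil$. By Lemma~\ref{l:GW}(ii) we can fix $A\ge1$ such that, for all $t$, the forest $F_{w(t),t}$ satisfies
\begin{equation}\label{width}
\P\big(w(t)/2\le Z_j\le2w(t)\text{ for all }j\le t\big)\ge7/8.
\end{equation}

\begin{lemma}\label{l:horizontal}
Let $0\le\delta<\beta-1$, and suppose that $\E V(F_{n,t})\le Cnt^{-\beta-\delta}$ for all $n,t$. Then there is $h<\infty$ such that
\[
\P\big(H(F_{w(t),t})\le ht^{-\delta}\big)\ge1/2
\]
whenever $t$ is a power of two. The same holds with $V^\dagger,H^\dagger$ in place of $V,H$.
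\end{lemma}

\begin{proof}
Let $h_t$ be the smallest median of $H(F_{w(t),t})$, which is finite by \eqref{width}. Let $M$ be a large power of two and $t=Mr$. Divide the forest into $M$ bands of $r$ rows. A left--right crossing either crosses a band vertically or stays within two consecutive bands. We work on the event in \eqref{width}.

By the hypothesis and Markov's inequality, crossings of the first kind have modulus at most $C_Mt^{-\delta}$, except with probability $1/8$.

Each double band contains at least $cM^\beta$ subforests on disjoint runs which, given the levels below, are independent copies of $F_{w(2r),2r}$. Except with probability $Me^{-c'M^\beta}\le1/8$, in every double band at least a quarter of these have $H\le h_{2r}$. The series law then bounds the modulus of crossings of the second kind by $CM^{1-\beta}h_{2r}$. Hence
\[
t^\delta h_t\le C_M+CM^{1-\beta+\delta}(2r)^\delta h_{2r}.
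\]
Fix $M$ so that $CM^{1-\beta+\delta}\le1/2$. By induction, $t^\delta h_t$ is bounded. The proof with daggers is identical.
\end{proof}

\section{Random walk and resistance}\label{s:walk}

Our main estimate says that removing the hubs gains a power of $t$.

\begin{proposition}\label{p:key}
There is $\delta\in(0,\beta-1)$ such that $\E V^\dagger(F_{n,t})\le Cnt^{-\beta-\delta}$ for all $n,t\ge1$.
\end{proposition}

We first deduce the theorems. The rest of the section proves the proposition.

\subsection{Proofs of the main results}

Fix $\gamma>0$ with $(3+\beta+\delta)\gamma\le\delta/4$. Let $n$ be a large power of two, and let $t$ be the power of two in $(n^{1-\gamma}/2,n^{1-\gamma}]$. Let $J_n$ be the set of multiples of $t$ in $[n-t,2n+t]$, so that $|J_n|\le Cn^\gamma$.

For $j\in J_n$, let $F_j$ be the subforest of $\cT$ with $t$ rows rooted at the whole of level $j$. Split this level into two halves, and let $F_j'$ be $F_j$ with the two halves interchanged. Let $A_n$ be the event that
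\begin{itemize}
\item[(a)] $\sum_{j\in J_n}\big(V^\dagger(F_j)+V^\dagger(F_j')\big)\le n^{-\delta/2}$, and
\item[(b)] for all $j\in J_n$ and $t'\in\{t,2t\}$, each half of level $j$ contains a run whose subforest with $t'$ rows has $H^\dagger\le ht^{-\delta}$.
\end{itemize}
Here $h$ is given by Lemma~\ref{l:horizontal} and Proposition~\ref{p:key}. We claim that almost surely $A_n$ holds for all large $n$.

Let $E_n$ be the event that $Z_j\le n^{\beta+\gamma}$ for $j\le3n$, and $Z_j\ge n^{\beta-\gamma}$ for $n/2\le j\le3n$. By Lemma~\ref{l:GW}(iii), $\P(E_n^c)\le Cn^{-c}$. Up to level $3n$, the law of $\cT$ has density $Z_{3n}$ with respect to the unconditioned tree, and this density is at most $n^{\beta+\gamma}$ on $E_n$. The unconditioned tree reaches level $n/2$ with probability at most $Cn^{-\beta}$. On $E_n$, each half of a level $j\in J_n$ contains $cn^{(\beta-1)\gamma}$ disjoint runs of length $w(t')$. Conditioning on $Z_j$ for each $j$, we obtain
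\[
\P(E_n\setminus A_n)\le Cn^{\gamma}|J_n|\Big(n^{\delta/2}n^{\beta+\gamma}t^{-\beta-\delta}+e^{-cn^{(\beta-1)\gamma}}\Big)\le Cn^{-\delta/4}.
\]
The claim follows from the Borel--Cantelli lemma.

\begin{proof}[Proof of Theorem~\ref{thm:transient}]
Consider a left--right crossing of the infinite graph $D(\cT)$ which visits a line in $[n,2n]$. For some $j\in J_n$, it either crosses $F_j$ vertically or stays between lines $j$ and $j+2t$. On $A_n$ these crossings therefore have modulus at most
\[
n^{-\delta/2}+|J_n|ht^{-\delta}\le Cn^{-\delta/2}.
\]
This is summable over powers of two. Crossings which stay below a fixed line use finitely many edges. So there is a square-summable $g$ which is admissible for all left--right crossings.

Let $\psi$ be the minimum of $1$ and the $g$-distance to the left side. Then $\psi=0$ on the left side, $\psi=1$ on the right side, and the increments of $\psi$ are square-summable. If the bricks of $v$ and $v'$ share an edge, define the flow from $v$ to $v'$ as the increment of $\psi$ along that edge, oriented clockwise around the brick of $v$.

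The increments around a brick sum to zero, and edges on the left and right sides contribute nothing. So the flow has no divergence except at the root, where the bottom edge accounts for a source of strength one. It has finite energy and uses none of the deleted edges. Transience follows from the flow criterion \cite[Chapter~2]{LP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:carpet}]
Glue the left and right sides of $D(\cT)$ together. Between lines $n$ and $n+t$, the two halves of $F_n$ are separated by two vertical paths. A crossing of this band which avoids one of these paths is a vertical crossing of $F_n$ or $F_n'$. A crossing which meets both traverses one of the halves horizontally. So on $A_n$ the crossings of the band have modulus at most $Cn^{-\delta/2}$.

A truncated distance function, as above, gives a function $\phi$ of energy at most $Cn^{-\delta/2}$ which is $0$ up to line $n$ and $1$ from line $n+t$ onwards. If $xy$ is an edge of $\cK$, then $x^-$ and $y^-$ are joined by at most three edges of one brick, namely that of the parent or of the left endpoint. Each brick is used at most three times. So $x\mapsto\phi(x^-)$ has energy at most $Cn^{-\delta/2}$ on $\cK$, and
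\[
\Reff(\varnothing,\text{level }2n)\ge cn^{\delta/2}.
\]

Let $U$ be the expected number of visits to $\varnothing$ before level $2n$ is hit. It is at least this resistance. On $E_n$ there are at most $n^{\beta+2}$ vertices below level $2n$. By the commute time identity, for large $n$ the expected hitting time of that level is at most $m/2$, where $m=\lceil n^{2\beta+5}\rceil$. The Markov property at time $m$ gives
\[
U\le\sum_{i\le m}p_i(\varnothing,\varnothing)+U/2.
\]
Both inequalities of the theorem follow, for all large integers $n$, by monotonicity. The last assertion holds because $p_{2i+1}(\varnothing,\varnothing)\le p_{2i}(\varnothing,\varnothing)$.
\end{proof}

\subsection{Separating sets around a vertex}\label{ss:good}

From now on $h$ is the constant of Lemma~\ref{l:horizontal} for $V,H$ and $\delta=0$, which exists by Lemma~\ref{l:vertical}. Large constants $N,K,K'$, with $K$ even, will be chosen in Section~\ref{ss:many}. For a \emph{scale} $k\ge1$ put
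\[
s=s_k=16^k,\qquad w=w_k=w(32s_k),\qquad L=L_k=Kw_k.
\]
The ratio $L_{k+i}/L_k$ is within a factor two of $16^{\beta i}$, and
\begin{equation}\label{scales}
L_{k+1}\ge8L_k,\qquad s_kL_k^{1-\alpha}\le K^{1-\alpha}.
\end{equation}

Consider a forest with roots indexed by $\mathbb Z$, and a vertex $x$ at height at least $64s$. Renumber the levels so that $x=x_0$ is at level $0$. Its ancestors $x_j$, $j<0$, form the \emph{spine}. All the following definitions depend on the scale.

\smallskip\noindent\emph{The base.}
A spine vertex $x_j$ with $j\ge-10s$ is \emph{deep} if $x_{j+1}$ has at least $2L$ siblings on each side. If there is a deep vertex, let $x_{b-1}$ be the highest one. Otherwise let $b=-10s$. The \emph{base} is the run consisting of $x_b$ and the $2L$ nearest vertices on each side.

\smallskip\noindent\emph{Cutting long loops.}
A vertex is \emph{large} if it has more than $8L$ children. We \emph{keep} the base, and proceed upwards to level $19s$. If a kept vertex is large, we keep its first $4L$ and last $4L$ children. Otherwise we keep all its children. The \emph{giants} are the large kept vertices below level $19s$, together with $x_{b-1}$ if it is deep.

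\smallskip\noindent\emph{Buffers and zones.}
On each side of $x_b$, the nearest $L$ vertices form a \emph{buffer} and the next $L$ form a \emph{zone}. Among the children of a kept giant, counted from either end, those with numbers in $(2L,3L]$ form a buffer and those in $(3L,4L]$ form a zone. Since no $x_j$ with $j\ge b$ is deep, buffers and zones contain neither $x$ nor a spine vertex. Each zone is divided into $K$ \emph{groups}, which are runs of length $w$. Its \emph{inner} half is the half next to its buffer, and the other is its \emph{outer} half.

\smallskip\noindent\emph{Good zones.}
A \emph{wall} is a run of length $w$ whose subforest with $32s$ rows has $H\le h$. We use the same word for that subforest. A group is a \emph{probe} if it has a descendant $f$, at relative height in $[9s,10s)$, whose first $9w$ children form nine walls. A group is \emph{tame} if it has no large descendant at relative height less than $42s$. A zone is \emph{good} if its inner half contains a tame probe and nine of the groups in its outer half are tame walls.

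\smallskip
The scale is \emph{good} for $x$ if the following six conditions hold.
\begin{enumerate}
\item[(G1)] Each level has at most $NL$ kept vertices.
\item[(G2)] There is at most one giant.
\item[(G3)] Each buffer at a level $j\le0$ has at least $L/2$ kept descendants at every level in $[j,0]$.
\item[(G4)] Every zone is good.
\item[(G5)] For $10\le i\le18$, the subforest with $s$ rows on any maximal run of kept vertices at level $is$ has $V\le K'$.
\item[(G6)] Consider the subforest with $9s$ rows rooted at $x_{-10s}$ and its $2L$ nearest vertices on each side. None of its bricks has more than $L$ top edges, and each of its nine bands of $s$ rows has $V\le K'$.
\end{enumerate}

For a vertex $f$, let $Q_f$ be the square of its hub, and $\lambda Q_f$ the concentric square which is $\lambda$ times larger.

\begin{lemma}\label{l:geometry}
There is $\lambda=\lambda(h,K')$ with the following property. If the scale is good for $x$, then there are a vertex $f$ with $9w\le\xi_f\le8L$ and a finite set $\Omega$ of nodes between lines $-10s$ and $42s$ such that
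\[
Q_{x^-}\subset\lambda Q_f
\]
in the tiling of any surviving subforest $F$ for which $\Omega$ consists of interior nodes of $G(F)$.
\end{lemma}

\begin{proof}
\emph{Step 1: the region.} Let $F_0$ be the subforest from the base up to level $19s$. If there is a kept giant $y$, let $F_1$ be the subforest of its discarded children, up to the same level. The kept vertices are those of $F_0$ which are not in $F_1$. We call the left and right sides of $F_0$ and $F_1$ the \emph{outer sides}.

Put $b'=\max(b,-s)$. By (G6), any giant has level at least $-s$. Take a tame probe in a zone of the base, and let $f$ be its special vertex. The level of $f$ is in $[b',10s)$. Let $\Omega$ consist of $G(F_0)$ and the nine walls above $f$. These walls, and those of (G4), all reach above line $19s$.

We join the hub of $f$ to $x^-$ by a connected set $\Pi$. It consists of these two nodes, the corner $f^-$, the hubs and corners $v^-$ of the ancestors $v$ of $f$ and of $x$ down to level $b'$, and the segment of line $b'$ between the two ancestral lines. If $y$ is on the spine, we bypass its hub along the boundary of its brick, going via the end of the top nearer to the spine. Thus $\Pi$ lies between lines $-s$ and $10s$ and avoids the hub of the giant.

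\smallskip
\emph{Step 2: escaping paths.} Say that a path \emph{escapes} if it starts in $\Pi$, avoids the hub of the giant, and reaches line $19s$, line $-10s$ or an outer side. Stop it when this first happens. A corner interior to the top of a brick is joined downwards only to the hub of that brick. So the stopped path stays in $G(F_0)$ and does not enter the region strictly between the sides of $F_1$.

If the path ends on line $19s$, it crosses one subforest of (G5) in each of the nine bands. If it ends on line $-10s$, it crosses the nine bands of (G6). If it ends on a side of $F_0$, it crosses the outer half of a zone of the base, and hence nine walls.

Suppose finally that it ends on a side of $F_1$. Enlarge $F_1$ by the outer halves of the two adjacent zones. The set $\Pi$ meets this larger subforest at most in its left and right sides, and the path can enter it only through those sides. So again the path crosses nine walls.

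\smallskip
\emph{Step 3: squares around $f$.} Let $z_0$ be the centre of $Q_f$, let $z\in Q_{x^-}$, and put $d=\|z-z_0\|_\infty$. For $\rho_f<r<d$, let $S_r$ be the boundary of the square of side $2r$ centred at $z_0$. We discard finitely many $r$, so that its sides lie on generic lines.

The squares of $\Pi$ have connected union, so one of them meets $S_r$. Each square meets $S_r$ in a connected set. By the remarks after Theorem~\ref{thm:tiling}, a component of $S_r\cap R$ therefore defines a simple cycle or path $\sigma_r$ in $G(F)$ which meets $\Pi$. If $S_r\not\subset R$, then both ends of $\sigma_r$ are boundary nodes. Starting from $\Pi$, at least one of the two directions then avoids the hub of the giant, so $\sigma_r$ contains an escaping path.

Suppose that $\sigma_r$ contains no escaping path. Then $S_r\subset R$. Moreover $\sigma_r$ lies below line $19s$, since a cycle stays connected when one node is removed. Take a bottom--top crossing of one of the nine walls above $f$. Precede it by the hub of $f$, and continue it along upward edges to the top of $G(F)$. The resulting path meets $\sigma_r$, and it can do so only within the wall. By the Hex lemma, $\sigma_r$ contains a left--right crossing of each of these nine walls.

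In all cases $\sigma_r$ contains crossings of nine subforests, and each node lies in at most two of them. So one crossing remains intact when any four nodes are deleted. In total at most $72$ subforests are involved: $45$ walls, $18$ subforests from (G5) and $9$ from (G6). Let $g$ be the sum of optimal admissible functions for them. Then $\sum g^2\le B:=72^2\max(h,K')$.

A square of side greater than $2r$ which meets $S_r$ contains one of its corners, so there are at most four such squares. We conclude that
\begin{equation}\label{circle}
\sum_u g(u)\,\mathbf 1\{Q_u\cap S_r\ne\emptyset,\ \rho_u\le2r\}\ge1.
\end{equation}

\smallskip
\emph{Step 4: integration.} Let $a\in2^{\mathbb Z}$ satisfy $\rho_f<a<d/2$. Let $U_a$ be the set of nodes for which the indicator in \eqref{circle} is nonzero for some $r\in[a,2a)$. Their squares lie in a square of side $12a$. Integrating \eqref{circle} over $r$ gives
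\[
a\le\sum_{u\in U_a}g(u)\rho_u\le12a\Big(\sum_{u\in U_a}g(u)^2\Big)^{1/2}.
\]
For a given $u$, two radii with nonzero indicator differ by at most $\rho_u$, so their ratio is at most $3$. Hence $u$ lies in at most three of the sets $U_a$. There are therefore at most $432B$ possible values of $a$, and $d\le2^{432B+3}\rho_f$.
\end{proof}

\subsection{Bounds on the number of good scales}\label{ss:many}

We use the spine decomposition \cite{Kesten,LPP}. In an i.i.d.\ forest indexed by $\mathbb Z$, the expected number of vertices $x$ at a given height in a given tree which have some property equals the probability of that property under the following law $\hat\P$. Each spine vertex independently has $d$ children, of which the $i$th leads to $x$, with probability $\mu(d)$ for each pair $1\le i\le d$. All other vertices, including $x$, reproduce independently with law $\mu$.

\begin{lemma}\label{l:many}
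One can choose $\eps>0$ and $N,K,K'$ such that, for all $n$ and all heights of $x$ of at least $64s_n$,
\[
\hat\P(\text{fewer than $\eps n$ of the scales $1,\dots,n$ are good})\le C\,s_n^{-\beta-7/4}.
\]
\end{lemma}

\begin{proof}
Say that a scale has \emph{fault $i$} if (G$i$) is the first condition which fails. Fix $\eps>0$ with $(2+\beta)(1-\eps)(1-2\eps)>\beta+7/4$. Given $\eta>0$, we will choose the constants so that
\begin{equation}\label{fault2}
\hat\P(\text{at least $(1-2\eps)n$ scales have fault }2)\le s_n^{-\beta-7/4},
\end{equation}
and so that for every $i\ne2$ and $S\subset\{1,\dots,n\}$,
\begin{equation}\label{faults}
\hat\P(\text{all scales in $S$ have fault }i)\le\eta^{|S|}.
\end{equation}
By \eqref{faults}, a given fault $i\neq2$ occurs at $\eps n/5$ or more scales with probability at most $2^n\eta^{\eps n/5}$. So the lemma follows by taking $\eta$ small. We choose $N$ first, then $K$, then $K'$. The constants $C$ below do not depend on these three.

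Let $\cF_j$ be generated by the data of the whole spine and the offspring numbers below level $j$. For $k\in S$, let $A_k$ be a set of at most $29s_kNL_k$ non-spine vertices whose part at each level $j$ is $\cF_j$-measurable. Suppose that functions $\varphi_k$ satisfy
\[
\E\exp\Big(\sum_{k\in B}\varphi_k(\xi)\Big)\le1+aL_{\min B}^{-\alpha}\qquad(\emptyset\ne B\subset S).
\]
Reveal the levels in increasing order, and charge each vertex to the smallest $k$ for which it lies in $A_k$. The usual exponential supermartingale and \eqref{scales} give
\begin{equation}\label{expo}
\hat\E\Big[\exp\Big(\sum_{k\in S}\sum_{v\in A_k}\varphi_k(\xi_v)\Big)\,\Big|\,\text{spine}\Big]\le\exp\big(29aNK^{1-\alpha}|S|\big).
\end{equation}

\smallskip
\emph{Fault 1.} Let $A_k$ consist of the kept non-spine vertices which lie below level $19s_k$ and below the first level violating (G1). The number of kept vertices starts at $4L_k+1$, and each kept vertex $v$ changes it by $(\xi_v\wedge8L_k)-1$. So fault 1 implies
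\[
\sum_{v\in A_k}\frac{(\xi_v\wedge8L_k)-1}{L_k}+\sum_{-10s_k\le j<0}\frac{\xi_{x_j}\wedge8L_k}{L_k}\ge N-5.
\]
Sum over $k\in S$ and take the exponential moment with the parameter $\theta_0$ of Lemma~\ref{l:exp}. For the first sum use \eqref{expo}. For the second use independence along the spine, again charging each vertex to its smallest scale. The probability in \eqref{faults} is at most
\[
\exp\big(-\theta_0(N-5)+CNK^{1-\alpha}\big)^{|S|}.
\]
This suffices when $N$, and then $K$, are large.

\smallskip
\emph{Fault 2.} Put $\theta=(1-\eps)\log16$. Take $S=\{1,\dots,n\}$ and the same sets $A_k$. At scale $k$, give the score $\theta$ to each deep vertex. Give the score $(1+\beta)\theta$ to each large vertex of $A_k$, and to each large spine vertex at level at least $-10s_k$ which is not deep. At most one giant is deep, so a scale with fault 2 has total score at least $(2+\beta)\theta$.

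Since $\alpha\beta=1+\beta$, we have
\[
\sum_{j\ge1}e^{(1+\beta)\theta j}\,\P(\xi>8L_{k+j-1})\le C_\eps L_k^{-\alpha}.
\]
So \eqref{expo} applies to the scores off the spine.

Consider a spine vertex, and let $k$ be the first scale for which its level is at least $-10s_k$. Suppose that it is deep at exactly $i$ scales, and large but not deep at exactly $j$ scales from $k$ onwards, where $i+j\ge1$. Then it has at least $L_{k+i+j-1}$ children, and the child leading to $x$ is among the first or last $2L_{k+i}$. This has probability at most
\[
4L_{k+i}\,\P(\xi\ge L_{k+i+j-1})\le CL_k^{1-\alpha}\,16^{-i-(1+\beta)j}.
\]
So the exponential of its total score has mean at most $1+C_\eps L_k^{1-\alpha}$. There are at most $10s_k$ such vertices for each $k$.

Altogether, the exponential of the sum of all scores has mean at most $\exp(C_\eps NK^{1-\alpha}n)$. For large $K$, Markov's inequality and the choice of $\eps$ give \eqref{fault2}.

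\smallskip
\emph{Fault 3.} Under (G2) there are at most four buffers and four zones. We label them as left or right, and as belonging to the base or to the first kept giant in breadth-first order. At the cost of a factor $4^{|S|}$, fix the label of a failing buffer for each $k\in S$.

Let $A_k$ consist of the kept descendants of this buffer below level $0$, up to the first level at which their number leaves $[L_k/2,NL_k]$, that level excluded. Fault 3 implies
\[
\sum_{v\in A_k}\frac{(\xi_v\wedge8L_k)-1}{L_k}\le-\frac12.
\]
Apply \eqref{expo} and Lemma~\ref{l:exp} with a negative parameter $-\Lambda$. The probability in \eqref{faults} is at most
\[
\big(4\exp(-\Lambda/2+C_\Lambda NK^{1-\alpha})\big)^{|S|}.
\]
Take $\Lambda$, and then $K$, large.

\smallskip
\emph{Fault 4.} Let $\pi_k$ be the probability that a zone carrying independent Galton--Watson trees is not good. We first show that $\sup_k\pi_k\to0$ as $K\to\infty$.

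A group is a wall with probability at least $1/2$. It fails to be tame with probability at most $42sw\,\P(\xi>8L)\le CK^{-\alpha}$. Let $q$ be the probability that it has a descendant with at least $9w$ children at relative height in $[9s,10s)$. Examine these $s$ levels in turn. At each one, by \eqref{width}, with probability at least $7/8-q$ no such descendant has yet been found and the level has at least $w/2$ vertices. In that case one is found with probability at least $cw^{1-\alpha}\ge c'/s$. So $q\ge c'(7/8-q)$, and $q$ is bounded below. The first such descendant makes the group a probe with probability at least $2^{-9}$. The $K$ groups are independent, so indeed $\sup_k\pi_k\to0$.

Now fix the label of a zone for each $k\in S$. Let $W_k$ be the set of descendants of this zone at relative height less than $42s_k$ which have no large proper ancestor at or above the level of the zone. Because only tame groups count, the offspring numbers on $W_k$ determine whether the zone is good.

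We claim that the sets $W_k$ are disjoint if (G3) holds at all scales in $S$. Let $l<k$. The definition of deep vertices shows that the base levels satisfy $b_k\le b_l\le0$. Suppose that a vertex of $W_l\cap W_k$ descends from $u_l$ and $u_k$ in the two zones. There are three cases.
\begin{itemize}
\item $u_k$ is strictly above $u_l$. Then $u_k$ is not in the base of scale $k$, so its parent is large at scale $k$, and hence at scale $l$. This contradicts the definition of $W_l$.
\item $u_l$ descends from $u_k$, and $u_k$ is above level $b_l$. Then $u_k$ is kept at scale $l$. But it has at least $3L_k\ge4L_l$ siblings on each side, a contradiction.
\item $u_l$ descends from $u_k$, and the level of $u_k$ is at most $b_l$. Then $u_k$ has a descendant within $2L_l$ places of $x_{b_l}$. But a buffer of scale $k$ lies between $u_k$ and the vertex $x_j$ of its level. By (G3), this buffer has at least $L_k/2>2L_l$ descendants at level $b_l$, a contradiction.
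\end{itemize}
This proves the claim.

Let $M_k(j)=\pi_k$ if the labelled zone does not exist at a level at most $j$. Otherwise let $M_k(j)$ be the probability, given $\cF_j$, that it is not good. Each $M_k$ is a martingale whose step at level $j$ depends, given $\cF_j$, only on the offspring of $W_k$ at that level. So $\prod_{k\in S}M_k$ is a martingale when stopped at the first level where two of the sets $W_k$ meet. If (G3) holds at all scales in $S$ and none of the labelled zones is good, its final value is $1$. The probability in \eqref{faults} is therefore at most $\prod_{k\in S}4\pi_k$, which suffices for large $K$.

\smallskip
\emph{Fault 5.} Consider the event that, for some $10\le i\le18$, level $is_k$ has at most $NL_k$ kept vertices and (G5) fails there. It is $\cF_{19s_k}$-measurable. By Lemma~\ref{l:vertical}, its probability given $\cF_{10s_k}$ is at most $CNK/K'$. Since $19s_k\le10s_{k+1}$, successive conditioning gives \eqref{faults} for large $K'$.

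\smallskip
\emph{Fault 6.} The conditions (G6) concern disjoint ranges of rows, and are independent under $\hat\P$. In an i.i.d.\ forest with $9s$ rows, let $Y_i$ be the size of the last level of tree $i$. Let $B_i$ be the event that the trees $i-2L,\dots,i+2L$ violate (G6). Let $B$ be the corresponding event for the trees $1-2L,\dots,3L$, so that $B_i\subset B$ for $1\le i\le L$. By the spine decomposition and translation invariance,
\[
\hat\P(\text{(G6) fails})=\frac1L\sum_{i=1}^L\E[Y_i;B_i]\le\E\Big|\frac1L\sum_{i=1}^LY_i-1\Big|+\P(B).
\]
By Lemma~\ref{l:GW}(ii) and \eqref{scales}, the first term tends to zero as $K\to\infty$, uniformly in $k$. By \eqref{tail} and Lemma~\ref{l:vertical}, $\P(B)\le CK^{1-\alpha}+CK/K'$. This gives \eqref{faults} and completes the proof.
\end{proof}

\subsection{Bounds on the area}

\begin{proof}[Proof of Proposition~\ref{p:key}]
Fix the constants of Lemma~\ref{l:many}, and $\gamma>0$ with $(1-\gamma)(\beta+7/4)\ge\beta+3/2$. Let $T$ be a large integer and $r=\lfloor T^{1-\gamma}\rfloor$. Let $n$ be the largest integer with $64s_n\le r$, so that $n\ge c\log T$.

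Recall $v_t$ from the proof of Lemma~\ref{l:vertical}. Since $v_T\le CT^{-\beta}$, a telescoping sum shows that some $t\in[T,2T]$ satisfies
\[
v_t-v_{t+2r}\le CT^{-\beta-\gamma}.
\]
Let $F=F_{m,t+2r}$, regarded as a subforest of an i.i.d.\ forest indexed by $\mathbb Z$. We let $m\to\infty$ along a sequence which attains the limit superior $v_{t+2r}$. Tile $G(F)$, and put all $\rho_u=0$ if $F$ does not survive. We bound the total area of the squares of the corners.

Let $F^\circ$ be the part of $F$ between levels $r$ and $t+r$. Let $X$ be the total area of the squares of nodes outside $G(F^\circ)$, and let $g$ be optimal for $V(F^\circ)$. Every generic vertical line gives a path containing a crossing of $F^\circ$. Integrating over these lines gives
\[
V(F)\le\sum_{u\in G(F^\circ)}g(u)\rho_u\le\sqrt{V(F^\circ)\,(V(F)-X)}.
\]
Hence $X\le V(F^\circ)-V(F)$. The expected number of roots of $F^\circ$ is $m$, so
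\begin{equation}\label{boundary}
\E X\le m\big(v_t-v_{t+2r}+o(1)\big)\le m\big(CT^{-\beta-\gamma}+o(1)\big).
\end{equation}

Apart from the $t+1$ corners on its right side, each corner of $F^\circ$ is $x^-$ for a vertex $x$ of $F^\circ$. Call $x$ \emph{regular} if at least $\eps n$ of the scales $1,\dots,n$ are good for it, and the associated sets $\Omega$ consist of interior nodes of $G(F)$. These sets are finite and do not reach the top or bottom line of $F$. By translation invariance, the second requirement fails for $o(m)$ vertices in expectation. By Lemma~\ref{l:many}, the expected number of vertices which are not regular is thus at most
\begin{equation}\label{irregular}
Cm(t+1)T^{-\beta-3/2}+o(m).
\end{equation}
Each of them contributes area at most $1$.

The condition $9w_k\le\xi_f\le8Kw_k$ holds for a bounded number of scales $k$. So if $x$ is regular, Lemma~\ref{l:geometry} shows that $Q_{x^-}\subset\lambda Q_f$ for at least $cn$ different vertices $f$. By Lemma~\ref{l:cover}, the squares $Q_{x^-}$ of regular vertices have total area at most $Ce^{-c'n}V(F)\le CT^{-c''}V(F)$. Combining this with \eqref{boundary}, \eqref{irregular} and Lemma~\ref{l:vertical}, we find $\delta'>0$ such that
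\[
\E\sum_{u\text{ corner}}\rho_u^2\le m\big(CT^{-\beta-\delta'}+o(1)\big).
\]

The edge function $g(uu')=\rho_u+\rho_{u'}$ is admissible for the vertical crossings of $D(F)$. Therefore
\[
V^\dagger(F)\le2\sum_{u\text{ corner}}\deg(u)\rho_u^2,
\]
where degrees are taken in $D(F)$. A corner of degree $j>4$ lies above a run of at least $j-4$ childless vertices. Since $\mu(0)<1$ and $\rho_u\le1$, corners of degree greater than $\log^2T$ contribute at most $CmT^{-\beta-1}$ in expectation. So for any positive $\delta<\min(\delta',1,\beta-1)$,
\[
\liminf_{m\to\infty}\frac{\E V^\dagger(F_{m,t+2r})}{m}\le CT^{-\beta-\delta}.
\]
Finally, $t+2r\le3T$, and $V^\dagger$ does not increase when rows are added. The proposition follows from \eqref{super}.
\end{proof}

\section{Appendix}

\subsection{Branching estimates}

For $y\ge1$, assumption \eqref{tail} gives $\P(\hat\xi>y)=\E[\xi;\xi>y]\le Cy^{1-\alpha}$ and $\E(\xi\wedge y)^2\le Cy^{2-\alpha}$.

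\begin{lemma}\label{l:GW}
\begin{enumerate}
\item[(i)] If $0\le a_{t+1}\le a_t-ca_t^\alpha$ for all $t$, then $a_t\le Ct^{-\beta}$. In particular, a Galton--Watson tree reaches level $t$ with probability $q_t\le Ct^{-\beta}$.
\item[(ii)] In $F_{n,t}$, for $0<\eps\le1/2$,
\[
\P\Big(\max_{j\le t}|Z_j-n|>\eps n\Big)\le\frac{Ctn^{1-\alpha}}{\eps^2},\qquad
\E\Big|\frac{Z_t}{n}-1\Big|\le2\eps+\frac{Ctn^{1-\alpha}}{\eps^2}.
\]
\item[(iii)] In $\cT$, for $z\ge2$,
\[
\P\Big(\max_{j\le t}Z_j>z\Big)\le Ctz^{1-\alpha},\qquad
\P\Big(\min_{j\ge t}Z_j<z\Big)\le Czt^{-\beta}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By convexity, $a_{t+1}^{1-\alpha}\ge a_t^{1-\alpha}+c(\alpha-1)$ as long as $a_{t+1}>0$. Moreover
\[
q_t-q_{t+1}=\E\big[(1-q_t)^\xi-1+q_t\xi\big]\ge\P(\xi\ge2/q_t)\ge cq_t^\alpha.
\]

(ii) List the vertices in breadth-first order. Up to the first level where $|Z_j-n|>\eps n$, the difference $Z_j-n$ is a partial sum of at most $2nt$ independent copies of $\xi-1$. Truncate $\xi$ at $n$. This changes one of the terms with probability at most $Ctn^{1-\alpha}$. The truncated sums have mean $O(tn^{2-\alpha})$ and variance $O(tn^{3-\alpha})$, so Kolmogorov's inequality gives the first bound. The second follows since $\E|Z_t/n-1|=2\E(1-Z_t/n)_+$.

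(iii) The process $Z_j-1$ is a critical branching process with immigration $\hat\xi-1$. Truncating the immigration at $z$ changes it before time $t$ with probability at most $Ctz^{1-\alpha}$. The truncated process is a submartingale with mean at most $Ctz^{2-\alpha}$, so Doob's inequality gives the first bound. For the second, the size-biased description of $\cT$ shows that $1/Z_j$ is a supermartingale with mean $q_j$.
\end{proof}

\begin{lemma}\label{l:exp}
There is $\theta_0>0$ with the following property. Let $\mathcal L\subset[1,\infty)$ be a finite set with minimum $L$, whose successive elements have ratio at least $8$. Put $\Psi(y)=\sum_{\ell\in\mathcal L}(y\wedge8\ell)/\ell$. Then for all $\theta\le\theta_0$,
\[
\E e^{\theta(\Psi(\xi)-\Psi(1))}\le1+C_\theta L^{-\alpha},\qquad
\E e^{\theta_0\Psi(\hat\xi)}\le1+CL^{1-\alpha}.
\]
\end{lemma}

\begin{proof}
We have $\Psi(y)\le C_0\log(1+y/L)$ for an absolute constant $C_0$. Take $\theta_0<(\alpha-1)/C_0$. The second bound follows by splitting at $\hat\xi=L$.

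For the first, put $Y=\Psi(\xi)-\Psi(1)\ge-2/L$. Then
\[
|\E Y|=\sum_{\ell\in\mathcal L}\frac{\E(\xi-8\ell)_+}{\ell}\le CL^{-\alpha},
\]
and splitting at $\xi=L$ gives $\E[Y^2e^{\theta_0Y_+}]\le CL^{-\alpha}$. Now use the inequality $e^{u}\le1+u+u^2e^{u_+}$ with $u=\theta Y$.
\end{proof}

\subsection{A covering lemma}

The following is a form of Bojarski's lemma \cite{Boj}.

\begin{lemma}\label{l:cover}
Let $Q_i$ be finitely many axis-parallel squares with disjoint interiors and total area $V$, and let $\lambda\ge1$. The set of points which lie in at least $q\ge1$ of the squares $\lambda Q_i$ has area at most $Ce^{-cq}V$, where $c$ and $C$ depend only on $\lambda$.
\end{lemma}

\begin{proof}
Let $p\ge2$ have conjugate exponent $p'$. The Hardy--Littlewood maximal operator $\mathcal M$ has norm at most $Cp$ on $L^{p'}(\mathbb R^2)$. For $\phi\ge0$,
\[
\sum_i\int_{\lambda Q_i}\phi\le C\sum_i\int_{Q_i}\mathcal M\phi\le CpV^{1/p}\|\phi\|_{p'}.
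\]
By duality, $\|\sum_i\mathbf 1_{\lambda Q_i}\|_p\le CpV^{1/p}$. Apply Markov's inequality with $p=\max(2,q/(eC))$.
\end{proof}

\end{document}
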